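\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of the rule of thumb]{A short proof of the rule of
thumb for riffle shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B15; Secondary 60C05}
\keywords{card shuffling, separation distance, repeated cards, trapezoid rule}

\begin{abstract}
  Assaf, Diaconis and Soundararajan approximated the separation distance
  for riffle shuffles of a deck with repeated cards by a formula involving
  only the number of cards and the number of types. We give a short
  elementary proof of their theorem by merging two types of card into one.
  The proof yields a smaller error term and allows types that occur only
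  twice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns Gilbert-Shannon-Reeds shuffles of a deck in which some
cards look alike. An \emph{$a$-shuffle} cuts $n$ cards into $a$ consecutive
packets, whose sizes have the symmetric multinomial distribution, and then
interleaves the packets. Each interleaving that preserves the order within
the packets is equally likely. The ordinary riffle shuffle is the case
$a=2$. Bayer and Diaconis \cite{BD} showed that $k$ independent riffle
shuffles have the same law as one $2^k$-shuffle, so we work with a single
$a$-shuffle.

Let $D=(D_1,\ldots,D_m)$ denote the sorted deck with $D_1$ cards of type $1$
on top, then $D_2$ cards of type $2$, and so on, with $n=D_1+\cdots+D_m$.
Write $Q_a(w)$ for the chance that an $a$-shuffle of $D$ produces the
pattern of types $w$, and $U$ for the uniform distribution on patterns. The
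\emph{separation distance} is
\[
  \SEP(a)=\max_w\Big(1-\frac{Q_a(w)}{U(w)}\Big).
\]
We prove the following form of the `rule of thumb' of Assaf, Diaconis and
Soundararajan \cite{ADS}.

\begin{theorem}
\label{thm:main}
  Suppose that $D_i\ge d\ge 2$ for all $i$. For every positive integer $a$,
  \[
    \SEP(a)=1-(1+\eta)\,\frac{a^{m-1}}{(n+1)\cdots(n+m-1)}
    \sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\Big(1-\frac ja\Big)^{n+m-1}
  \]
  for some real $\eta$ with
  \[
    |\eta|\le\Big(1+\frac{n^2}{4(d-1)(a-m+1)^2}\Big)^{m-1}-1 .
  \]
  (When $a=m-1$ the bound is read as $+\infty$.)
\end{theorem}

The original statement \cite[Theorems 1.1 and 4.6]{ADS} assumes $d\ge3$ and
has $3(d-2)$ in place of $4(d-1)$. It is therefore contained in
Theorem~\ref{thm:main}, with $a=2^k$ for $k$ shuffles.

The idea is to erase the distinction between the last two types. This turns
a deck with $m$ types into one with $m-1$ types, and the error committed is
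controlled by \emph{another deck} with $m-1$ types, two cards shorter. The
estimate we want, applied to these two decks, then gives the estimate for
the original deck.

Section~\ref{sec:cuts} expresses separation as a volume.
Section~\ref{sec:two} treats two types by the trapezoid rule, and
Section~\ref{sec:general} carries out the merging. A closing remark, not
needed for Theorem~\ref{thm:main}, obtains from the same argument an error
that decays exponentially in $d$ once $n/(a-m+1)$ is below $\pi$.
Table~\ref{tab:bounds} compares the bounds.

\begin{table}[ht]
  \caption{\label{tab:bounds}Bounds on $|\eta|$, rounded up, for $k$ shuffles
    of four suits of $13$ cards.}
  \begin{tabular}{l|cccc}
    \hline
    $k$ & 5 & 6 & 7 & 8\\ \hline
    \cite[Theorem 1.1]{ADS} & .33 & .068 & .016 & .0039\\
    Theorem~\ref{thm:main} & .22 & .047 & .011 & .0027\\
    Remark~\ref{rmk:accuracy} & .0041 & $2.6\cdot10^{-7}$ &
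      $2.4\cdot10^{-11}$ & $2.5\cdot10^{-15}$\\ \hline
  \end{tabular}
\end{table}

\subsection*{Earlier work}

Conger and Viswanath \cite{CV} studied riffle shuffles with repeated cards
and showed that, from a sorted start, the reversed deck is the least likely
pattern. A textbook account of the subject is \cite[Section 4.2]{DF}.

The only earlier proof of the rule of thumb known to us is that of
\cite{ADS}, outlined also in \cite{ADS2}. It begins with an exact multiple
sum for the chance of the reversed deck, and estimates a one-dimensional sum
by Poisson summation. An induction extends this to an auxiliary estimate for
lattice sums over a simplex, with $m$ shift parameters and $m-1$ error
terms. That estimate is then integrated over a cube and its error terms are
recombined. Merging makes the exact formula, the auxiliary estimate and the
recombination unnecessary, and our proof of Theorem~\ref{thm:main} uses no
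Fourier analysis.

Several ingredients are borrowed. The argument for Lemma~\ref{lem:clean} is
that of \cite[Proposition 4.1]{ADS}; see also \cite[Theorem 2.1]{CV}.
Describing a cut by uniform points comes from \cite{BD}. In
Section~\ref{sec:two}, averaging over a shift and comparing a sum with a beta
integral through a second derivative both follow
\cite[Proposition 4.3 and Corollary 4.4]{ADS}. Replacing Fourier estimates
by integration by parts in such comparisons is a familiar device; see
D\"umbgen and Leuenberger \cite{DL}. What we add is the merging inequality
\eqref{eqn:merge}, the induction it permits, and the one-sided bound
\eqref{eqn:oneside}. Everything used in the proof of
Theorem~\ref{thm:main} is proved below, apart from elementary calculus.

\section{Separation as a volume}
\label{sec:cuts}

Call a cut \emph{clean} if no packet contains two different types. To
generate a cut, drop $n$ independent uniform points in $(0,a)$, sort them as
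$y_1<\cdots<y_n$, and put the $i$th card in packet $\lceil y_i\rceil$.
Accordingly, for any real $x$, let $V_D(x)$ be the volume of the set of
points $0<y_1<\cdots<y_n<x$ such that
\[
  \lceil y_i\rceil<\lceil y_{i+1}\rceil\quad
  \text{whenever cards $i$ and $i+1$ of $D$ differ in type.}
\]

\begin{lemma}
\label{lem:clean}
  $1-\SEP(a)=\Pr(\text{the cut is clean})=n!\,V_D(a)/a^n$.
\end{lemma}

\begin{proof}
  After a clean cut, an interleaving is specified by its pattern together
  with an interleaving of the packets of each type. All patterns are then
  equally likely, so $Q_a(w)\ge\Pr(\text{clean})\,U(w)$ for every $w$. After
  any other cut, some packet holds a smaller type above a larger one, and
  the reversed deck cannot occur. Thus equality holds for the reversed deck.
  Finally, the sorted points have constant density $n!/a^n$.
\end{proof}

For integers $r\ge0$ put $p_r(x)=x^r/r!$ if $x>0$, and $p_r(x)=0$ otherwise.
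A deck of $n$ cards of a single type has $V_n=p_n$. Let $A$ be the averaging
operator
\[
  Ag(x)=\int_0^1 g(x-u)\,du ,
\]
which preserves inequalities and commutes with translations. We shall use
the identities
\begin{equation}
\label{eqn:beta}
  \int p_r(y)\,p_s(x-y)\,dy=p_{r+s+1}(x),\qquad
  Ap_r(x)=p_{r+1}(x)-p_{r+1}(x-1).
\end{equation}
The first is the beta integral. Integrals without limits are over the real
line. From now on $d\ge2$ is fixed and $c=1/(4(d-1))$.

\section{Two types of cards}
\label{sec:two}

We begin with $r$ red cards above $s$ black cards.

\begin{proposition}
\label{prop:two}
  If $r,s\ge d$, then $|V_{r,s}-Ap_{r+s}|\le c\,Ap_{r+s-2}$ on the whole
  real line.
\end{proposition}

\begin{proof}
  Given $y_r=y$, the first $r-1$ points lie in $(0,y)$ and the last $s$ lie
  in $(\lceil y\rceil,x)$. Writing $y=j-u$ with $j\in\Z$ and $0\le u<1$, we
  get
  \begin{equation}
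  \label{eqn:two}
    V_{r,s}(x)=\int_0^1\sum_{j\in\Z}p_{r-1}(j-u)\,p_s(x-j)\,du .
  \end{equation}
  Fix $u$ and set $f(y)=p_{r-1}(y-u)\,p_s(x-y)$, which vanishes outside
  $(u,x)$. Since $\int f=p_{r+s}(x-u)$, it is enough to show that
  $|\sum_j f(j)-\int f|\le c\,p_{r+s-2}(x-u)$.

  Integrating by parts twice on each interval $[j,j+1]$ gives the trapezoid
  rule
  \[
    \sum_{j\in\Z}f(j)-\int f=\int\tfrac12\{y\}(1-\{y\})\,f''(y)\,dy ,
  \]
  where $\{y\}$ is the fractional part. (If $r=2$, the upward jump of $f'$
  at $u$ counts as a positive point mass in $f''$.) The weight lies in
  $[0,\frac18]$. The positive and negative parts of $f''$ have equal mass,
  because $\int f''=0$. So the right side is at most $\frac18\int(f'')^-$ in
  absolute value, and we need only a lower bound for $f''$.

  For $u<y<x$ put $\alpha=(r-1)/(y-u)$ and $\beta=s/(x-y)$. Since
  $r-1,s\ge d-1$ and $\alpha^2+\beta^2\ge2\alpha\beta$,
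  \begin{equation}
  \label{eqn:oneside}
    \frac{f''}{f}=\Big(1-\frac1{r-1}\Big)\alpha^2-2\alpha\beta
    +\Big(1-\frac1s\Big)\beta^2\ \ge\ -\frac{2\alpha\beta}{d-1}.
  \end{equation}
  Now $\alpha\beta f=p_{r-2}(y-u)\,p_{s-1}(x-y)$ has integral
  $p_{r+s-2}(x-u)$. Hence $\frac18\int(f'')^-\le c\,p_{r+s-2}(x-u)$, as
  required.
\end{proof}

\section{General decks}
\label{sec:general}

Write a deck with $m\ge2$ types as $D=(E,r,s)$, where $E$ lists the first
$m-2$ multiplicities. The red-black estimate is unaffected by the cards of
$E$ lying on top.

\begin{lemma}
\label{lem:merge}
  If $r,s\ge d$, then on the whole real line
  \begin{equation}
  \label{eqn:merge}
    |V_{E,r,s}-AV_{E,r+s}|\le c\,AV_{E,r+s-2}.
  \end{equation}
\end{lemma}

\begin{proof}
  If $E$ is empty, this is Proposition~\ref{prop:two}. Otherwise, let
  $v_j\ge0$ be the volume of the clean placements of the cards of $E$ whose
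  last point has ceiling $j$. The remaining points must lie in $(j,x)$, and
  translation by the integer $j$ preserves cleanness. Therefore
  \[
    V_{E,r,s}(x)=\sum_{j\ge1}v_j\,V_{r,s}(x-j),\qquad
    V_{E,q}(x)=\sum_{j\ge1}v_j\,p_q(x-j)\quad(q\ge1).
  \]
  Apply Proposition~\ref{prop:two} at $x-j$, multiply by $v_j$, and sum.
\end{proof}

The next statement is the rule of thumb itself, with $a$ allowed to be real.

\begin{theorem}
\label{thm:real}
  Fix $t>0$. If $D$ has $n$ cards of $m$ types, all $D_i\ge d$, and
  $x\ge m-1+n/t$, then
  \[
    |V_D(x)-A^{m-1}p_n(x)|\le\big((1+ct^2)^{m-1}-1\big)\,A^{m-1}p_n(x).
  \]
\end{theorem}

\begin{proof}
  We induct on $m$. For $m=1$ both sides vanish. For $m\ge2$, write
  $D=(E,r,s)$, $R=A^{m-1}p_n(x)$ and $1+\delta=(1+ct^2)^{m-2}$.

  The decks $(E,r+s)$ and $(E,r+s-2)$ have $m-1$ types, each occurring at
  least $d$ times. The induction hypothesis applies to both at every point
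  of $[x-1,x]$, and averaging over that interval gives
  \[
    |AV_{E,r+s}(x)-R|\le\delta R,\qquad
    AV_{E,r+s-2}(x)\le(1+\delta)\,A^{m-1}p_{n-2}(x).
  \]
  For $z\ge x-m+1\ge n/t$ we have
  $p_{n-2}(z)=n(n-1)z^{-2}p_n(z)\le t^2p_n(z)$, so
  $A^{m-1}p_{n-2}(x)\le t^2R$. By \eqref{eqn:merge},
  \[
    |V_D(x)-R|\le\delta R+ct^2(1+\delta)R=\big((1+ct^2)^{m-1}-1\big)R.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $a\ge m$, take $x=a$ and $t=n/(a-m+1)$ in Theorem~\ref{thm:real}.
  Iterating the second identity in \eqref{eqn:beta} gives
  \[
    A^{m-1}p_n(a)=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}
    \frac{(a-j)^{n+m-1}}{(n+m-1)!}.
  \]
  Multiply by $n!/a^n$ and use Lemma~\ref{lem:clean}.

  If $a<m$, no cut is clean, so $\SEP(a)=1$ and we may take $\eta=-1$. The
  stated bound is then at least $1$, since $n\ge md\ge d\,|a-m+1|$ and
  $d^2\ge4(d-1)$.
\end{proof}

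\begin{remark}
  For $a\ge m$, the main term $n!\,A^{m-1}p_n(a)/a^n$ is the expectation of
  $(1-(u_1+\cdots+u_{m-1})/a)^n$, where the $u_i$ are independent and uniform
  on $[0,1]$. Each boundary between types thus costs a uniform fraction of
  one packet, wherever in the deck it falls. This is why only $n$ and $m$
  appear in the rule.
\end{remark}

\begin{remark}
\label{rmk:accuracy}
  The rule is often far more accurate than Theorem~\ref{thm:main} suggests,
  and a heuristic reason is offered in \cite[Remark 4.9]{ADS}. Merging gives
  a rigorous bound of this kind: for $a\ge m$,
  \begin{equation}
  \label{eqn:sharp}
    |\eta|\le\Big(1+2\zeta(d)\Big(\frac{n}{\pi(a-m+1)}\Big)^{d}\Big)^{m-1}-1 .
  \end{equation}
  Indeed, \eqref{eqn:two} says that $V_{r,s}(x)=\sum_jF(j)$, where
  $F(y)=(p_r(y)-p_r(y-1))\,p_s(x-y)$, and \eqref{eqn:beta} gives
  $\int F=Ap_{r+s}(x)$. The function $F$ is compactly supported, piecewise
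  polynomial and of class $C^{d-1}$. For such functions the Euler-Maclaurin
  formula (or Poisson summation) gives
  \[
    \Big|\sum_{j\in\Z}F(j)-\int F\Big|
    \le\frac{2\zeta(d)}{(2\pi)^d}\int|F^{(d)}| .
  \]
  By the product rule, $F^{(d)}$ is a signed sum of $2^d$ nonnegative
  functions $(p_{r-i}(y)-p_{r-i}(y-1))\,p_{s-d+i}(x-y)$ with $0\le i\le d$,
  and each has integral $Ap_{r+s-d}(x)$. So Proposition~\ref{prop:two} and
  Lemma~\ref{lem:merge} hold with $2\zeta(d)\pi^{-d}$ in place of $c$ and
  $r+s-d$ in place of $r+s-2$. Since $r+s-d\ge d$, and
  $p_{n-d}(z)\le t^dp_n(z)$ for $z\ge n/t$, the proof of
  Theorem~\ref{thm:real} goes through with $2\zeta(d)(t/\pi)^d$ in place of
  $ct^2$. This proves \eqref{eqn:sharp}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ADS}
S.~Assaf, P.~Diaconis and K.~Soundararajan.
\newblock A rule of thumb for riffle shuffling.
\newblock {\em Ann. Appl. Probab.}, 21(3):843--875, 2011.
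\newblock Statement numbers refer to arXiv:0908.3462.

\bibitem{ADS2}
S.~Assaf, P.~Diaconis and K.~Soundararajan.
\newblock Riffle shuffles of a deck with repeated cards.
\newblock {\em DMTCS Proceedings}, AK (FPSAC 2009):89--102, 2009.

\bibitem{BD}
D.~Bayer and P.~Diaconis.
\newblock Trailing the dovetail shuffle to its lair.
\newblock {\em Ann. Appl. Probab.}, 2(2):294--313, 1992.

\bibitem{CV}
M.~Conger and D.~Viswanath.
\newblock Riffle shuffles of decks with repeated cards.
\newblock {\em Ann. Probab.}, 34(2):804--819, 2006.

\bibitem{DF}
P.~Diaconis and J.~Fulman.
\newblock {\em The Mathematics of Shuffling Cards}.
\newblock American Mathematical Society, Providence, RI, 2023.

\bibitem{DL}
L.~D\"umbgen and C.~Leuenberger.
\newblock Explicit bounds for the approximation error in Benford's law.
\newblock {\em Electron. Commun. Probab.}, 13:99--112, 2008.

\end{thebibliography}

\end{document}
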